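\documentclass[runningheads]{llncs}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Hyperelliptic genus 3 curves with many points in characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hyperelliptic genus 3 curves}
\institute{}
\maketitle

\begin{abstract}
Auer and Top proved that over every finite field of characteristic $3$,
some curve of genus $3$ comes within $21$ points of the Hasse-Weil-Serre
bound. We give a short proof of their theorem, with the same constants,
by counting points directly on a family of double covers of the circle.
\end{abstract}

\section{Introduction}
\subsection{}
Let $N_q(3)$ be the largest number of rational points on a smooth,
projective, geometrically irreducible curve of genus $3$ over $\F_q$,
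and let $m=[2\sqrt q]$ be the integer part of $2\sqrt q$. The
Hasse-Weil-Serre bound says that the \emph{defect}
$$q+1+3m-N_q(3)$$
is nonnegative. Serre \cite[\S~4.3]{Serre} asked whether it stays bounded
as $q$ varies.

For powers of $3$ this was answered by Auer and Top \cite{AT}, whose
result is Proposition~\ref{main} below. Mestre \cite{Mestre} later lowered
their constant $21$ to $3$. Both papers work with plane quartics, and so
both face a sign problem: a quartic with very few points cannot in general
be twisted into one with very many. A hyperelliptic curve can. We show
that in characteristic $3$ there is a hyperelliptic family which does the
work of the quartics of Auer and Top, and whose points can be counted in
a few lines.

\subsection{}
From now on $q=3^n$. For $\theta\in\F_q\setminus\F_3$ and $d\in\F_q^*$, put
$c=\theta^3-\theta\neq0$ and
$$f(x)=1-x^2,\qquad g(x)=x(c+x-x^3),\qquad h(s)=s^3+s^2.$$
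Consider the smooth projective curves with affine equations
$$C_{\theta,d}:\ u^2=f(x),\ \ v^2=d\,g(x)
\qquad\mbox{and}\qquad
E_{\theta,d}:\ y^2=d\,(h(s)-c^2).$$
The derivative $h'(s)=2s$ vanishes only at $0$, so $E_{\theta,d}$ is an
elliptic curve. The zeros $\pm1$ of $f$ and the zeros
$0,\theta,\theta\pm1$ of $g$ are all distinct. Hence $C_{\theta,d}$ is a
double cover of the circle $x^2+u^2=1$, branched exactly at the eight
points above the zeros of $g$. It is therefore a geometrically irreducible
hyperelliptic curve of genus $3$.

\begin{lem}\label{count}
If $\#E_{\theta,d}(\F_q)=q+1+t$, then $\#C_{\theta,d}(\F_q)=q+1+3t$.
\end{lem}

\noindent
{\sl Proof.} Let $\chi$ be the quadratic character of $\F_q$, with
$\chi(0)=0$. All sums run over $\F_q$. We have $t=\chi(d)S$, where
$S=\sum_s\chi(h(s)-c^2)$. Since a smooth conic has $q+1$ rational points,
\begin{equation}\label{conic}
\sum_y\chi(ay^2+b)=-\chi(a)\qquad\mbox{for all }a,b\in\F_q^*.
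\end{equation}
The curve $C_{\theta,d}$ has $(1+\chi(f(x)))(1+\chi(dg(x)))$ rational
points above $x\in\F_q$, and $(1+\chi(-1))(1+\chi(-d))$ above $x=\infty$.
Adding these numbers and applying (\ref{conic}) to $f$ gives
$\#C_{\theta,d}(\F_q)=q+1+\chi(d)(A+B)$, with
$$A=\chi(-1)+\sum_x\chi(g(x)),\qquad B=1+\sum_x\chi(f(x)g(x)).$$
It remains to show that $A=S$ and $B=2S$.

The term $s=0$ of $S$ is $\chi(-1)$. In the other terms put $s=c/x$.
Since $h(c/x)-c^2=(c/x^2)^2g(x)$ and $g(0)=0$, we get $S=A$.

Next, fix a nonsquare $\nu\in\F_q^*$. As $x$ runs over $\F_q$, the
expressions $x^2-1$ and $\nu x^2-1$ together take every value exactly
twice. Because $h(s)=s^2(s+1)$, substituting them for $s$ yields
$$2S=\sum_x\chi\bigl((x^3-x)^2-c^2\bigr)
+\sum_x\chi\bigl(\nu(\nu x^3-x)^2-c^2\bigr).$$
The translation $x\mapsto x+\theta$ adds $c$ to $x^3-x$, so it turns
$(x^3-x)^2-c^2$ into $(x^3-x)(x^3-x-c)=f(x)g(x)$. Thus the first sum is
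$B-1$. The map $x\mapsto\nu x^3-x$ is additive with trivial kernel, so it
permutes $\F_q$. By (\ref{conic}) the second sum is therefore
$-\chi(\nu)=1$. Hence $2S=B$.
\hfill{$\Box$}

\subsection{}
We now want to make $t$ large. The parameter $d$ is free, so the family
$E_{\theta,d}$ is closed under quadratic twists. As a result, a change of
variables suffices to bring any ordinary elliptic curve with rational
$2$-torsion into it. This is done in Section~\ref{normal}, and in
Section~\ref{bounds} we deduce the following.

\begin{prop}[Auer and Top]\label{main}
Let $q=3^n$ with $n\geq1$. Then
$$q+1+3[2\sqrt q]-N_q(3)\leq\left\{
\begin{array}{cl}
0 &\mbox{ if }\; n\equiv 2\bmod 4;\\
12 &\mbox{ if }\; n\equiv 0\bmod 4;\\
21 &\mbox{ if }\; n\mbox{ is odd}.
\end{array}\right.$$
\end{prop}

\noindent
The proof quotes three classical facts, on which \cite{AT} relies as well.
\begin{enumerate}
\item[(a)] For each integer $t$ prime to $q$ with $|t|\leq2\sqrt q$, some
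elliptic curve over $\F_q$ has $q+1+t$ rational points (Deuring
\cite{Deuring}; see \cite[Thm.~4.1]{Wat}).
\item[(b)] Elliptic curves that are isogenous over $\F_q$ have equally many
rational points \cite[Ch.~V]{Sil}.
\item[(c)] For a curve $C/\F_q$ of genus $3$ there are complex numbers
$\alpha_1,\ldots,\alpha_6$ of absolute value $\sqrt q$ with
$\#C(\F_{q^k})=q^k+1-\sum\alpha_i^k$ for all $k\geq1$ (Weil \cite{Weil}).
\end{enumerate}

\subsection{}
The plan of tripling the trace of an elliptic curve comes from \cite{AT},
and so do the choice of $t$ and the maximal curve in Section~\ref{bounds}.
Auer and Top split the jacobian of a quartic with $S_4$-symmetry by means
of successive quotients and differential forms. The twist of the elliptic
factor is then imposed on them, so they must determine which isogeny
classes contain a Legendre curve. For this they use the Galois action on
$4$-torsion and Waterhouse's theorem on endomorphism rings (or R\"uck's
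theorem, in \cite{ATL}). Mestre splits the jacobian of a quartic with
$S_3$-symmetry, compares the Hasse invariants of two elliptic quotients,
and obtains both signs by exchanging the invariants $j$ and $j^3$.
Our proof requires neither the splitting of a jacobian nor an argument
about signs. It does not give Mestre's sharper constant.

It is well known that hyperelliptic curves escape the sign problem; see
\cite[\S\S~4--5]{Ritz}. Bergstr\"om, Howe, Lorenzo Garc\'{\i}a and
Ritzenthaler \cite[\S~4]{BHLR} construct hyperelliptic genus $3$ curves
with at least $q+4\sqrt q-O(1)$ points as unramified double covers of
genus $2$ curves. Our $C_{\theta,d}$ is such a cover, of
$z^2=d\,f(x)g(x)$. The identity $B=2S$ for this genus $2$ curve is a form
of the relation between ternary Kloosterman sums and elliptic curves due
to Katz and Livn\'e \cite{KL}; see also \cite{Moisio}. The new ingredient,
to our knowledge, is the choice of a cover which contributes the same
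elliptic curve a third time.

\section{A normal form for elliptic curves}\label{normal}

\begin{lem}\label{exist}
Let $t$ be an integer with $|t|\leq m$, $3\nmid t$ and $4\mid q+1+t$. Then
$\#E_{\theta,d}(\F_q)=q+1+t$ for some $\theta\in\F_q\setminus\F_3$ and
$d\in\F_q^*$.
\end{lem}

\noindent
{\sl Proof.} By (a) there is an elliptic curve $E/\F_q$ with $q+1+t$
rational points. A standard argument, which we take from the proof of
\cite[Thm.~1.1]{ATL}, lets us assume that $E[2]$ is rational. Indeed, if
it is not, then $E(\F_q)$ contains a point $P$ of order $4$. Frobenius
sends a point $Q\in E[2]\setminus\langle2P\rangle$ to $Q$ or $Q+2P$.
So $P$ and $Q$ map to distinct rational points of order $2$ on
$E/\langle2P\rangle$, and by (b) we may replace $E$ by this quotient.

Thus $E$ has an equation $y^2=x^3+ax^2+a'x$, where the cubic has three
distinct roots in $\F_q$. If $a=0$, the cubic is an additive map with
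kernel of order $3$, which makes $t=\sum_x\chi(x^3+a'x)$ divisible by $3$.
Hence $a\neq0$, and the substitution $x=as+a'/a$ gives
$$y^2=d\,(h(s)-b),\qquad d=a^3.$$
Here $b\neq0$, since $h$ has a double root. The roots
$s_0,s_1,s_2\in\F_q$ of $h(s)-b$ satisfy $s_0+s_1+s_2=-1$ and
$s_1s_2=-s_0(s_1+s_2)$. For $\theta=s_1-s_2$ we obtain
$$\theta^2=(s_1+s_2)^2-s_1s_2=(s_1+s_2)(s_0+s_1+s_2)=s_0+1.$$
Therefore $b=s_0^2(s_0+1)=(\theta^3-\theta)^2$. In particular
$\theta\notin\F_3$, and $E\cong E_{\theta,d}$.
\hfill{$\Box$}

\section{The bounds in characteristic $3$}\label{bounds}
Here is the proof of Proposition~\ref{main}. Lemmas~\ref{count}
and~\ref{exist} show that the defect is at most $3(m-t)$ for every $t$
satisfying the hypotheses of Lemma~\ref{exist}.

Let $n$ be odd. For $n=1$ there is nothing to prove, as $q+1+3m=13$. For
$n\geq3$ we have $m\geq10$. Two of the positive integers
$t=m-7,\ldots,m$ satisfy $4\mid q+1+t$. They differ by $4$, so at least
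one of them is prime to $3$. The defect is thus at most $21$.

Let $n$ be even. Then $m=2\cdot3^{n/2}$ is divisible by $3$, and
$q+1+m=(3^{n/2}+1)^2$ is divisible by $4$. We can take $t=m-4$, so the
defect is at most $12$.

Finally, let $n=2k$ with $k$ odd. Here we use the Hermitian curve
$y^3+y=x^4$, a smooth plane quartic with one point at infinity. The maps
$y\mapsto y^3+y$ and $x\mapsto x^4$ are the trace and the norm from $\F_9$
to $\F_3$, so the curve has $9\cdot3+1=28$ points over $\F_9$. The six
numbers $\alpha_i$ in (c) then have absolute value $3$ and sum $-18$, so
each equals $-3$. Over $\F_q$ the curve therefore has
$q+1+6\cdot3^k=q+1+3m$ points, and the defect is $0$.
\hfill{$\Box$}

\section{An example and a remark}
\subsection{}
In characteristic $3$ the circle is parametrized by $x=w/(1+w^2)$ and
$u=(1-w^2)/(1+w^2)$. With $Y=(1+w^2)^2v$, the curve $C_{\theta,d}$ becomes
$$Y^2=d\,(cw^7+w^6+w^4+w^2+cw).$$
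For instance, take $\F_9=\F_3(i)$ with $i^2=-1$, and $\theta=i$, so that
$c=i$. For $d=1$ the curves $E_{\theta,d}$ and $C_{\theta,d}$ have
$12=10+2$ and $16=10+6$ rational points. For a nonsquare $d$ they have
$8$ and $4$.

\subsection{}
The argument gives a little more than Proposition~\ref{main}. For
$n\geq2$, the curves that give the bounds $12$ and $21$ are hyperelliptic.
Multiplying $d$ by a nonsquare changes $t$ into $-t$, and so produces
curves equally close to the lower bound $q+1-3m$.

\end{document}
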